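\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\lo}{\underline{r}_d}
\newcommand{\hi}{\overline{r}_d}
\newcommand{\rF}{r_d^{\mathrm{FIFO}}}
\newcommand{\rG}{r_d^{\mathrm{greedy}}}
\newcommand{\cB}{\mathcal{B}}

\title{\bf The Critical Injection Rate in Packet Networks\\ with Paths of Bounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{{\bf Keywords:} Adversarial queueing, FIFO, stability, Wirtinger inequality.}

\begin{abstract}
Adversarial queueing theory studies packet networks whose traffic is restricted only by a bound $r$ on the rate at which it may request each edge. If paths have at most $d$ edges, every greedy protocol is known to be stable for $r<1/d$, and FIFO for $r<1/(d-1)$. If long paths are allowed, FIFO can be unstable at any positive rate.

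The rate at which instability first becomes possible has remained undetermined, and the bound $1/d$ has been regarded as asymptotically optimal. We prove that the critical rate is asymptotic to $\pi/(2d)$, both for FIFO and for the class of all greedy protocols. For every $d\ge3$ we locate its reciprocal in an interval of length less than $2$. Stability follows from a mean-square comparison between the waiting times and the ages of packets. For instability we build a FIFO network in which this comparison is almost tight and the backlog grows linearly, however ties are broken. The same two bounds hold when packets are injected by Poisson sources with time-varying rates.
\end{abstract}

\section{Introduction}

In the late 1990s Borodin, Kleinberg, Raghavan, Sudan and Williamson~\cite{bkrsw} proposed a worst-case theory of stability for packet networks. An adversary injects packets and chooses their paths, subject to the condition that no edge is requested at a rate above $r$. A protocol is greedy if it never leaves an edge idle while a packet waits for it. Andrews et al.~\cite{aafllk} showed that some greedy protocols are stable for every $r<1$, but that First-In-First-Out (FIFO) is not. The rate needed to make FIFO unstable was reduced to anything above $1/2$ by Lotker, Patt-Shamir and Ros\'en~\cite{lpr}, and to any positive number by Bhattacharjee, Goel and Lotker~\cite{bgl}; see also~\cite{kms}.

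The examples at low rates use long paths, and they must. Let $d$ be the largest number of edges in a path. It is shown in~\cite{lpr} that every greedy protocol is stable for $r<1/(d+1)$, and FIFO for $r<1/d$. Echag\"ue, Cholvi and Fern\'andez~\cite{ecf} improved these bounds to $1/d$ and $1/(d-1)$. The second is also the bound of Charny and Le Boudec~\cite{cl} for FIFO networks carrying leaky-bucket flows. In the other direction, the low-rate examples of~\cite{bkrsw} for protocols such as Nearest-To-Go use paths of length $O(1/r)$, and the FIFO network of~\cite{bgl} has size $\tilde O(1/r)$. So the critical rate was known up to a constant factor for the class of greedy protocols, and up to logarithmic factors for FIFO.

There was a reason to expect $1/d$ to be the right answer. Bennett et al.~\cite{bbccl} showed that above $1/(d-1)$ the delay under FIFO can be made to exceed any given number. This has been read as showing that the stability bound $1/d$ is asymptotically optimal~\cite{ck}. However, the network in~\cite{bbccl} grows with the delay to be exceeded. The example rules out a delay bound common to all networks, but it does not make any one network unstable.

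In this paper we determine the critical rate. Its reciprocal is $2d/\pi+O(1)$, for FIFO as well as for the class of all greedy protocols. Thus stability persists to a rate about $57\%$ above the known bounds, and FIFO is asymptotically as bad as a greedy protocol can be.

The earlier stability proofs follow the single largest delay. We instead sum squares over all packets. A busy period that produces long waits must contain old packets, because the rate constraint forces their injection times apart. On the other hand, a packet becomes old only by waiting. The discrete Wirtinger inequality of Fan, Taussky and Todd~\cite{ftt} quantifies the second fact and is the source of the constant $\pi/2$. For both estimates to be tight, the pair (wait, rescaled age) should have a rotationally symmetric law with uniform marginals. Archimedes' theorem on the sphere supplies such a law, known as the circular copula~\cite{pw}, and we realize it in a finite FIFO network. As in~\cite{bbccl}, bursts are created by merging the outputs of many edges. To obtain linear growth that survives random noise, we repeat one pattern on geometrically growing time scales and sum the probabilities of straying from it. Gamarnik and Hasenbein~\cite{gh} used this method for multiclass queueing networks.

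Our instability result concerns the worst network for a given $d$, and that network is large. The input also moves its rate from path to path over time. The result therefore does not apply to the model of permanent sessions studied by Andrews~\cite{and}, although our stability result does.

Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:main} states the results. The proofs occupy Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries -- Model and Definitions}\label{sec:prelim}

\subsection{Packet networks}

A \emph{network} is a finite directed graph with $m$ edges, each of which has a queue. Time proceeds in steps $t=0,1,2,\ldots$, and the network is initially empty. Each packet is injected together with a simple directed path.

A step has two parts. First, each edge may send one packet from its queue. Second, each packet just sent joins the queue of its next edge, or leaves if its path is finished, and each newly injected packet joins the queue of its first edge. A packet that joins a queue in step $t$ \emph{arrives} there at time $t$, and can be sent from step $t+1$ on. We write $Q(t)$ for the number of packets in the network at the end of step $t$.

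An execution is \emph{greedy} if every edge whose queue is nonempty at the start of a step sends a packet in that step. It is \emph{FIFO} if, in addition, the packet sent always has the earliest arrival time in its queue. Ties may be broken in any way. A \emph{busy period} of an edge is a maximal run of consecutive steps in which that edge sends.

\subsection{Inputs and stability}

An \emph{input} specifies the injection times and paths of all packets. It is \emph{$d$-hop} if all paths have at most $d$ edges.

\begin{defi}
An input is \emph{$(r,b)$-bounded} if, for every edge $e$ and every interval $I$ of steps, at most $r|I|+b$ of the packets injected during $I$ have $e$ on their path.
\end{defi}

\begin{defi}
An execution is \emph{stable} if $\sup_tQ(t)<\infty$. The \emph{critical rate} $\rG$ is the supremum of the $r\in(0,1)$ such that, on every network and for every $b$, all greedy executions of all $d$-hop $(r,b)$-bounded inputs are stable. The critical rate $\rF$ is defined in the same way with FIFO executions.
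\end{defi}

Clearly $\rG\le\rF$. Some papers impose the rate $r$ on all windows of one fixed length instead. Such an input is $(r,b)$-bounded for some $b$. Conversely, an $(r,b)$-bounded input obeys any rate $r'>r$ on long enough windows. Hence the two conventions give the same critical rates.

\begin{defi}
In a \emph{Poisson input}, the numbers of packets injected on the various paths $\mathcal P$ in the various steps $t$ are independent Poisson variables with deterministic means $\lambda_{\mathcal P}(t)$. It has \emph{load at most $r$} if $\sum_{\mathcal P\ni e}\lambda_{\mathcal P}(t)\le r$ for every edge $e$ and every $t$.
\end{defi}

\subsection{Two classical facts}

Put
\[
\kappa_d=2\sin\frac{\pi}{4d+2}.
\]

\begin{lemma}[Fan, Taussky and Todd~\cite{ftt}]\label{lem:wirt}
If $l\le d$ and $x_0=0,x_1,\ldots,x_l$ are real numbers, then
$\kappa_d^2\sum_{k=1}^lx_k^2\le\sum_{k=1}^l(x_k-x_{k-1})^2$.
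\end{lemma}

A short proof is included in the Appendix. The second fact is Archimedes' theorem: each coordinate of a uniform random point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$. Writing the absolute values of the first two coordinates in polar form gives the following statement (see~\cite{pw}).

\begin{lemma}\label{lem:arch}
There is a random variable $R\in[0,1]$ such that, if $\Phi$ is uniform on $[0,\pi/2]$ and independent of $R$, then $R\cos\Phi$ and $R\sin\Phi$ are both uniform on $[0,1]$.
\end{lemma}

\section{Main Results}\label{sec:main}

Our bounds are
\[
\lo=\frac{\kappa_d}{1+\kappa_d}\qquad\text{and}\qquad\hi=2\sin\frac{\pi}{4d-4}.
\]
The first result gives stability together with a delay bound.

\begin{theorem}\label{thm:stable}
Let $0<r<\lo$. There is a constant $C=C(d,r)$ with the following property. In any greedy execution of a $d$-hop $(r,b)$-bounded input with $b\ge1$, on any network with $m$ edges, every busy period has length at most $Cb\sqrt m$. In particular, no packet waits longer than $Cb\sqrt m$ steps at an edge, and $Q(t)\le Cbm^{3/2}$ for all $t$.
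\end{theorem}

We have $\lo>1/d$ for $d\ge4$, and $\lo>1/(d-1)$ for $d\ge7$. The dependence of the delay bound on $m$ is what reconciles the theorem with the examples of~\cite{bbccl}. The second result shows that little room is left above $\lo$.

\begin{theorem}\label{thm:unstable}
Let $d\ge3$ and $\hi<r<1$. There are a network without loops or parallel edges, a constant $b$, and a $d$-hop $(r,b)$-bounded input such that every FIFO execution of this input satisfies
\[
\liminf_{t\to\infty}\frac{Q(t)}{t}>0.
\]
\end{theorem}

The input is fixed in advance and works for every way of breaking ties. The restriction $d\ge3$ is necessary, since FIFO is stable for all $r<1$ when $d\le2$~\cite{ecf}. For $d=3$ the theorem gives instability at every rate above $0.766$.

\begin{coro}\label{cor}
For every $d\ge3$,
\[
\frac{2d}{\pi}-0.64<\frac1{\rF}\le\frac1{\rG}<\frac{2d}{\pi}+1.34 .
\]
In particular, $d\,\rF$ and $d\,\rG$ both tend to $\pi/2$ as $d\to\infty$.
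\end{coro}

Indeed, the two theorems give $\lo\le\rG\le\rF\le\hi$. It remains to use $\sin x<x$ for $x>0$, and $1/\sin x\le1/x+0.04$ for $0<x\le\pi/14$.

Our last result shows that the threshold does not depend on exact timing by the adversary.

\begin{theorem}\label{thm:poisson}
\begin{enumerate}
\item[(a)] If $r<\lo$, then on every network and for every $d$-hop Poisson input of load at most $r$, almost surely all greedy executions satisfy $Q(t)=O(\log t)$.
\item[(b)] If $d\ge3$ and $\hi<r<1$, there are a network and a $d$-hop Poisson input of load at most $r$ such that, with positive probability, all FIFO executions satisfy $\liminf_{t\to\infty}Q(t)/t>0$.
\end{enumerate}
\end{theorem}

Part (b) should be compared with Bramson's theorem~\cite{bra} that FIFO networks of Kelly type, whose arrival rates are constant in time, are stable at every load below one.

\section{Proofs of Main Results}\label{sec:proofs}

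\subsection{Stability of greedy executions}

A \emph{crossing} $\chi$ is the sending of one packet across one edge. Its \emph{wait} $z(\chi)$ is the sending time minus the time of arrival at that edge. Its \emph{age} $x(\chi)$ is the sending time minus the injection time. The age of a packet's $k$th crossing is the sum of its first $k$ waits. So Lemma~\ref{lem:wirt} gives, for each packet,
\begin{equation}\label{eq:packet}
\kappa_d^2\sum_\chi x(\chi)^2\le\sum_\chi z(\chi)^2,
\end{equation}
where the sums are over the crossings of that packet. Within a busy period there is an inequality in the opposite direction. Put $S(B)=\sum_{j=1}^Bj^2$ and $\alpha=(1-r)/r$.

\begin{lemma}\label{lem:busy}
In a greedy execution of an $(r,b)$-bounded input, the crossings of a busy period of length $B$ satisfy
\[
\sum_\chi z(\chi)^2\le S(B),\qquad
\alpha\sqrt{S(B)}\le\Big(\sum_\chi x(\chi)^2\Big)^{1/2}+\frac br\sqrt B .
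\]
\end{lemma}

\begin{proof}
Let the busy period consist of the steps $t_0+1,\ldots,t_0+B$. The queue was empty at the start of step $t_0$, so the packet sent in step $t_0+j$ has waited at most $j$ steps. This proves the first inequality.

Let $u_1\le\cdots\le u_B$ be the injection times of the $B$ packets. At least $i=B-j+1$ of them lie in $[u_j,t_0+B-1]$. Hence $i\le r(t_0+B-u_j)+b$, and
\[
t_0+j-u_j\ge\frac{i-b}{r}-(i-1)\ge\alpha i-\frac br .
\]
By the rearrangement inequality, $\sum_\chi x(\chi)^2\ge\sum_j(t_0+j-u_j)^2$. The second inequality now follows from the triangle inequality in $\mathbb R^B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Any finite initial part of the execution extends to a greedy execution of an input with finitely many packets. So we may assume that there are finitely many packets, and at least one. Let $D$ be the length of a longest busy period, and let $t^*$ be its first step. Every wait is at most $D$, and every age is at most $dD$.

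The hypothesis $r<\lo$ says that $\alpha>1/\kappa_d$. Choose $\eta\in(0,1]$, depending only on $d$ and $r$, such that $\phi=\exp((d+1)\eta)$ satisfies $\alpha>\phi/\kappa_d$. Define
\[
\omega(t)=\exp\big(-\eta|t-t^*|/D\big).
\]
Give each busy period $\cB$ the weight $\omega_{\cB}$, the value of $\omega$ at its first step. Give each crossing the weight $\omega_\chi$ of its busy period. Summing over all edges, put
\[
\|z\|^2=\sum_\chi\omega_\chi z(\chi)^2,\qquad
\|x\|^2=\sum_\chi\omega_\chi x(\chi)^2,\qquad
V^2=\sum_{\cB}\omega_{\cB}S(|\cB|).
\]

If a packet is injected at time $u$, the weight of each of its crossings lies between $\omega(u)/\phi$ and $\phi\,\omega(u)$. Multiplying (\ref{eq:packet}) by $\omega(u)$ and summing over packets therefore gives $\kappa_d\|x\|\le\phi\|z\|$. Lemma~\ref{lem:busy} and Minkowski's inequality give
\[
\|z\|\le V,\qquad \alpha V\le\|x\|+\frac br\Big(\sum_\chi\omega_\chi\Big)^{1/2}.
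\]
At most $m$ crossings occur in each step, so
\[
\sum_\chi\omega_\chi\le m\exp(\eta)\sum_{t\in\mathbb Z}\omega(t)\le3m\Big(1+\frac{2D}\eta\Big)\le\frac{9mD}\eta .
\]
Finally, the busy period starting at $t^*$ has weight $1$, so $V^2\ge S(D)\ge D^3/3$. Combining these bounds,
\[
\Big(\alpha-\frac\phi{\kappa_d}\Big)\frac{D^{3/2}}{\sqrt3}\le\frac{3b}r\Big(\frac{mD}\eta\Big)^{1/2},
\]
which gives $D\le Cb\sqrt m$. The packets present in a queue at a given time are all sent in one busy period, so $Q(t)\le mD$.
\end{proof}

\subsection{A self-reproducing burst}

We now turn to instability. Through the end of Section~\ref{sec:track} we fix $d\ge3$ and $r\in(\hi,1)$, and we write
\[
\Delta=\frac{\pi}{2(d-1)},\qquad\rho=\hi=2\sin\frac\Delta2 .
\]

The following picture motivates the construction. Suppose that a unit mass of packets reaches an edge almost at once. The burst hands out waits that are uniform on $[0,1]$. To respect the rate $\rho$, its packets should have ages on arrival that are uniform on $[0,1/\rho]$. Such bursts can sustain one another if the required ages can be assembled as partial sums of the available waits. The next lemma does this. In it, $z_{i,k}$ stands for the wait of a packet of type $i$ at its $k$th edge.

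\begin{lemma}\label{lem:pattern}
For every $\varepsilon>0$ there are an integer $n$ with $N=n(d-1)\ge1/\varepsilon$, and numbers $z_{i,k}\ge0$ for $1\le i\le n$ and $1\le k\le d$, with the following properties. Write $x_{i,k}=z_{i,1}+\cdots+z_{i,k}$.
\begin{enumerate}
\item[(a)] $z_{i,1}\le\cos(\Delta/2)$ for all $i$.
\item[(b)] There is a bijection $\sigma$ from the pairs $(i,k)$ with $2\le k\le d$ to $\{0,\ldots,N-1\}$ such that $\sigma(1,d)=0$ and $|\sigma(i,k)/N-z_{i,k}|\le\varepsilon$ whenever $2\le k\le d-1$.
\item[(c)] For every interval $J\subset\mathbb R$, at most $N(\rho|J|+\varepsilon)$ pairs $(i,k)$ with $2\le k\le d$ have $x_{i,k-1}\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be as in Lemma~\ref{lem:arch}, and let $U$ be independent of $R$ and uniform on $[0,\Delta]$. Define
\[
Z_1=\frac{R\sin U}{\rho},\qquad Z_k=R\cos\Psi_k\quad(2\le k\le d),
\]
where $\Psi_k$ is $U+(k-\frac32)\Delta$ reduced modulo $\pi/2$. The reduction matters only for $k=d$. We have $Z_1\le(\sin\Delta)/\rho=\cos(\Delta/2)$. The identity $\sin(\theta+\Delta)-\sin\theta=\rho\cos(\theta+\Delta/2)$ gives
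\[
Z_1+\cdots+Z_{k-1}=\frac R\rho\sin\big(U+(k-2)\Delta\big)\qquad(2\le k\le d).
\]
Let $K$ be uniform on $\{2,\ldots,d\}$ and independent of $(R,U)$. Each of the angles $\Psi_K$ and $U+(K-2)\Delta$ is uniform on $[0,\pi/2]$ and independent of $R$. By Lemma~\ref{lem:arch}, $Z_K$ is uniform on $[0,1]$, and $Z_1+\cdots+Z_{K-1}$ is uniform on $[0,1/\rho]$.

Take the rows $(z_{i,1},\ldots,z_{i,d})$ to be independent copies of $(Z_1,\ldots,Z_d)$. Apply the Glivenko--Cantelli theorem for each $k$, and average over $2\le k\le d$. For some $n$ with $N\ge2/\varepsilon$ and some outcome, the empirical distribution functions of the $N$ numbers $z_{i,k}$ and of the $N$ numbers $x_{i,k-1}$ are everywhere within $\varepsilon/2$ of the respective uniform distribution functions. This gives (c). For (b), number the pairs in increasing order of $z_{i,k}$, and then move $(1,d)$ to the front. The move changes every other number by at most one.
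\end{proof}

\subsection{The template}

The template describes one burst on one edge. It measures time in \emph{slots}, which we convert into steps later. The packets of a burst are divided into \emph{cells}. Each cell has an \emph{arrival window}, in which its packets are meant to reach the edge, and an \emph{exit window}, in which they are meant to be sent. It also has a \emph{level} $k\in\{1,\ldots,d\}$. Apart from a start-up phase, the edge is the $k$th edge on the paths of these packets.

Choose integers $0<p<q$ with $\rho<p/q<r$. Choose $w>0$ with $\cos(\Delta/2)+2w<1$, and then $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
3d\varepsilon<w,\qquad\rho(w+6d\varepsilon)+\varepsilon<wp/q .
\end{equation}
Fix the numbers given by Lemma~\ref{lem:pattern} for this $\varepsilon$. Let $M\ge4$ be a large integer, and put $h_k=qM^{k-1}$. Below, $o(1)$ refers to $M\to\infty$ with all earlier choices fixed.

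\subsubsection{Cells and windows}

For each $i\le n$ take a complete $(M+1)$-ary tree whose root has level $d$ and whose leaves have level $2$. Its nodes are cells. The $(M+1)^{d-k}$ cells of level $k$ in tree $i$ form \emph{block} $(i,k)$. List the cells block by block, in the order $\sigma$. The first cell has level $d$, and we call it the \emph{leader}.

A cell of level $k$ has length $h_k$. Let $y_c$ be the total length of the cells before $c$, and let $H$ be the total length of all the cells in the list. The windows of a cell $c$ of level $k\ge2$ are
\[
\text{arrival: }[a_c,a_c+h_{k-1}),\qquad\text{exit: }[y_c,y_c+h_k),\qquad\text{where }a_c=2y_c/M .
\]
All endpoints are integers, because $M$ divides $h_k$ for $k\ge2$.

We continue the list with cells $f=0,1,2,\ldots$ of level $1$. These hold new packets, injected while the burst drains. Their windows are
\[
\text{arrival: }[a_f,a_f+q),\qquad\text{exit: }[y_f,y_f+p),\qquad\text{where }a_f=\frac{2H}M+fq,\quad y_f=H+fp .
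\]
We include these cells as long as $y_f-a_f\ge2q$. The resulting finite list has three properties.
\begin{enumerate}
\item[(T1)] The exit windows start at $0$ and follow one another without gaps.
\item[(T2)] The arrival windows are disjoint and come in the same order. Each arrival window of level at least $2$ is followed by a slot that lies in no arrival window.
\item[(T3)] Both windows of the leader start at $0$. For every other cell, at least one slot separates the end of its arrival window from the start of its exit window.
\end{enumerate}
For (T3) at a level $k\ge2$, note that $y_c\ge h_d\ge h_k$, so that $a_c+h_{k-1}\le3y_c/M\le y_c-1$.

Every block has total length $(1+o(1))qM^{d-1}$, so $H=(1+o(1))NqM^{d-1}$. By Lemma~\ref{lem:pattern}(b) and $1/N\le\varepsilon$, for large $M$ every cell $c$ in a block $(i,k)$ with $2\le k\le d-1$ satisfies
\begin{equation}\label{eq:lag}
\Big|\frac{y_c-a_c}H-z_{i,k}\Big|\le3\varepsilon .
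\end{equation}

\subsubsection{Strands and feeders}

A leaf will draw its packets thinly from many cells of level $1$, so that their injection times are evenly spread. Put
\[
W=\Big\lfloor\frac{wH}q\Big\rfloor,\qquad
Y=\Big\lfloor\frac{Wp}{(M+1)q}\Big\rfloor=(1+o(1))\,NM^{d-2}\,\frac{wp}q .
\]
By (\ref{eq:eps}), for large $M$,
\begin{equation}\label{eq:Y}
(M+1)^{d-2}N\big(\rho(w+6d\varepsilon)+\varepsilon\big)\le Y .
\end{equation}
Divide each cell of level $1$ into $Y$ \emph{strands}, each having the same windows as the cell.

Let $\Gamma_i$ be the set of $W$ consecutive integers starting at $\lceil(z_{i,1}+w)H/q\rceil$. For $g\in\Gamma_i$ we have
\begin{equation}\label{eq:g}
(z_{i,1}+w)H\le gq\le(z_{i,1}+2w)H .
\end{equation}
By Lemma~\ref{lem:pattern}(a) and the choice of $w$, it follows that $2q\le gq\le H-2H/M$ for large $M$. The differences $y_f-a_f$ decrease from $H-2H/M$ in steps of $q-p$. Hence there is a cell $f(g)$ of level $1$ with
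\begin{equation}\label{eq:f}
gq\le y_{f(g)}-a_{f(g)}<gq+q-p,
\end{equation}
and different values of $g$ give different cells.

Fix $g$. By (\ref{eq:g}) and Lemma~\ref{lem:pattern}(c), at most $N(\rho w+\varepsilon)$ indices $i$ have $g\in\Gamma_i$. By (\ref{eq:Y}), their trees have at most $Y$ leaves in total. We can therefore assign to each pair $(c,g)$, where $c$ is a leaf of tree $i$ and $g\in\Gamma_i$, a strand of $f(g)$, using no strand twice.

For an integer $j$, let $(c,j)$ denote the copy of the cell $c$ whose windows are shifted by $j$ slots. We define the \emph{feeders} of these copies as follows.
\begin{itemize}
\item If $c'$ is a child of $c$, then $(c',j')$ feeds $(c,j)$ when $j'+y_{c'}=j+a_c$.
\item If $c$ is a leaf, then the strand of $(f(g),j')$ assigned to $(c,g)$ feeds $(c,j)$ when $j'+a_{f(g)}=j+a_c-gq$.
\end{itemize}
Each copy of a cell or strand feeds at most one copy of a cell. The exit window of a feeder lies inside the arrival window of the cell that it feeds. In the first case the two windows are equal. In the second case the inclusion follows from (\ref{eq:f}) and $h_1=q$. A strand \emph{leads to} $(c,j)$ if it is joined to $(c,j)$ by a chain of feeders.

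The next lemma is what will keep the injection rate below $r$.

\begin{lemma}\label{lem:load}
Let $M$ be large. Fix a shift $j$ and a slot $\tau$. There are at most $Y$ pairs consisting of a cell $c$ of level at least $2$ and a strand leading to $(c,j)$ whose arrival window contains $\tau$. If $\tau\ge j$, there are none.
\end{lemma}

\begin{proof}
Let $c$ lie in block $(i,k)$. There are $(M+1)^{k-2}$ chains of feeders $(c_2,j_2),\ldots,(c_k,j_k)=(c,j)$ that start at a leaf. Fix one. The $W$ strands feeding $(c_2,j_2)$ have disjoint arrival windows, so $\tau$ lies in at most one of them. If it does, then
\[
(g-1)q<j_2+a_{c_2}-\tau\le gq\qquad\text{for some }g\in\Gamma_i .
\]
The relations $j_l+y_{c_l}=j_{l+1}+a_{c_{l+1}}$ give
\[
j-\tau=(j_2+a_{c_2}-\tau)+\sum_{l=2}^{k-1}(y_{c_l}-a_{c_l})-a_c .
\]
Now use (\ref{eq:lag}), (\ref{eq:g}) and $(q+a_c)/H\le q/H+2/M=o(1)$. For large $M$ we obtain
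\[
w-3d\varepsilon\le\frac{j-\tau}H-x_{i,k-1}\le2w+3d\varepsilon .
\]
By (\ref{eq:eps}) this forces $\tau<j$. It also confines $x_{i,k-1}$ to an interval of length $w+6d\varepsilon$ that depends only on $j-\tau$. By Lemma~\ref{lem:pattern}(c), at most $N(\rho(w+6d\varepsilon)+\varepsilon)$ blocks contribute. Each contributes at most $(M+1)^{d-k}(M+1)^{k-2}=(M+1)^{d-2}$ pairs, and (\ref{eq:Y}) completes the proof.
\end{proof}

Now fix $M$. The template is finite, so we can choose an integer $L\ge2$ such that
\begin{itemize}
\item all windows of the template lie in $[0,L)$;
\item every strand leading to $(c,j)$ has its arrival window in $[j-L,j)$;
\item every feeder of $(c,j)$ has its shift in $[j-L,j+L]$.
\end{itemize}

\subsection{The network and the planned input}

\subsubsection{The network}

Let $P=2L$. The vertex set is $\mathbb Z_{d+1}\times\mathbb Z_P$. For all $u,v,v'$ there is an edge from $(u,v)$ to $(u+1,v')$, and its \emph{color} is $v'-v\in\mathbb Z_P$. Every vertex has exactly one incoming and one outgoing edge of each color. Every directed walk with at most $d$ edges is a simple path.

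A \emph{burst} is a pair $(e,j)$, where $j\ge0$ and $e$ is an edge of color $j\bmod P$. It carries its own copy of the template, shifted by $j$. Suppose that a copy with shift $j'\ge0$ feeds $(c,j)$. Then we let the corresponding cell or strand of the burst $(e',j')$ feed the cell $c$ of $(e,j)$, where $e'$ is the edge of color $j'\bmod P$ entering the tail of $e$. The edge $e$ can be recovered from $e'$ and $j$. So each cell or strand in the network still feeds at most one cell.

\subsubsection{From slots to steps}

Choose $\gamma\in(0,1/M]$ such that $r_1=(1+\gamma)p/q<r$. Choose $\eta>0$ with $(1+\eta)^L<1+\gamma$. For a large parameter $\Lambda$, let slot $j\ge0$ consist of the steps in $[T_j,T_{j+1})$, where
\[
T_0=0,\qquad T_{j+1}=T_j+\ell_j,\qquad\ell_j=Y\lfloor\Lambda(1+\eta)^j\rfloor .
\]
From now on we regard windows as sets of steps. We shall allow errors of sizes
\[
\delta_j=\lceil\ell_j^{2/3}\rceil,\qquad E_j=\sum_{i=0}^j(\delta_i+1),\qquad E_{-1}=0 .
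\]
Since the $\ell_j$ grow geometrically, $E_{j+L}$ is at most $\ell_j^{2/3}$ times a constant independent of $j$ and $\Lambda$. Hence, for all large $\Lambda$ and all $j\ge0$,
\begin{equation}\label{eq:scale}
\ell_j\le\ell_{j+L}\le(1+\gamma)\ell_j,\qquad E_{j+L}\le\ell_j/10 .
\end{equation}

\subsubsection{The plan}

The \emph{quota} $\mu_c$ of a cell $c$ of a burst $(e,j)$ is the number of steps in its exit window. We put exactly $\mu_c$ packets into every cell, proceeding by increasing level.

\emph{Level $1$.} The quota is divisible by $Y$, and each strand receives $\mu_c/Y$ new packets, with first edge $e$. Let the arrival window have $A$ steps. For $0\le\nu<\mu_c/Y$, packet $\nu$ of each strand is injected $\lfloor\nu AY/\mu_c\rfloor$ steps after the start of this window. By (\ref{eq:scale}), $\mu_c/A\le r_1$. So a strand has at most $r_1A/Y$ packets in total, and at most $r_1x/Y+1$ in any $x$ consecutive steps.

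\emph{Level $k\ge2$ with $j<L$.} The cell receives $\mu_c$ new packets, injected at $e$ in the first step of its arrival window. We call these packets \emph{seeds}. There are finitely many seeds.

\emph{Level $k\ge2$ with $j\ge L$.} All feeders of $c$ exist, and together they hold at least $(M+1)h_{k-1}\ell_j$ packets. For $k\ge3$ this is because each of the $M+1$ feeders has the arrival window of $c$ as its exit window. For $k=2$ the $W$ strands hold at least $Wp\ell_j/Y\ge(M+1)q\ell_j$ packets. On the other hand,
\[
\mu_c\le(1+\gamma)h_k\ell_j\le(M+1)h_{k-1}\ell_j .
\]
We choose $\mu_c$ packets from the feeders and put them into $c$. If $c$ is the leader, we include \emph{all} packets of two of its feeders. This is possible because $2(1+\gamma)h_{d-1}\ell_j\le h_d\ell_j\le\mu_c$.

Each packet now lies in a chain of cells of consecutive levels, each feeding the next. Its path is defined to be the sequence of their edges. This is a simple path with at most $d$ edges. We call the resulting input the \emph{plan}.

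Say that a strand is \emph{relevant} for an edge $e$ if it belongs to a cell on $e$ or leads to a cell on $e$. Every packet that uses $e$ and is not a seed belongs to such a strand.

\begin{lemma}\label{lem:rate}
For each edge, every step lies in the arrival windows of at most $Y$ relevant strands. The plan is $(r_1,b)$-bounded, where $b$ is $2Y$ plus the number of seeds.
\end{lemma}

\begin{proof}
The strands relevant to $e$ through the burst $(e,j)$ have their arrival windows in the slots $[j-L,j+L)$. These ranges are disjoint for different bursts on $e$. A slot $\tau<j$ in this range is covered at most $Y$ times, by Lemma~\ref{lem:load}. A slot $\tau\ge j$ can be covered only by the $Y$ strands of a single level $1$ cell of $(e,j)$. This proves the first claim.

Let $I$ be an interval of steps, and consider a relevant strand with arrival window $J$. It contributes at most $r_1|J\cap I|/Y$ injections to $I$, plus one more if $J$ meets $I$ without being contained in it. In the latter case $J$ contains an endpoint of $I$, which happens for at most $2Y$ strands. Summing over the strands and adding the seeds proves the second claim.
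\end{proof}

\subsection{Tracking the plan}\label{sec:track}

We treat the plan and its random perturbations together. A \emph{realization} is an input obtained from the plan as follows. Every seed is kept. Every other packet is replaced by any finite number of copies, possibly none. A copy has the same path and cells as the original, and is injected at any step in the arrival window of its level $1$ cell.

Let $\tilde\mu_c$ be the resulting number of packets in cell $c$. A realization is \emph{good} if
\begin{equation}\label{eq:good}
\sum_{c\text{ in }(e,j)}|\tilde\mu_c-\mu_c|\le\delta_j\qquad\text{for every burst }(e,j).
\end{equation}
The plan itself is a good realization.

\begin{lemma}\label{lem:track}
Consider any FIFO execution of a good realization. Let $c$ be a cell of a burst $(e,j)$, with exit window $[t_c,t'_c)$. Then all packets of $c$ cross $e$ during $[t_c-E_j,\,t'_c+E_j)$, and one of them crosses $e$ in every step of $[t_c+E_j,\,t'_c-E_j)$.
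\end{lemma}

\begin{proof}
We prove the following statements for all cells at once, by induction on $t$.
\begin{enumerate}
\item[(i)] No packet of $c$ crosses $e$ in step $t$ if $t<t_c-E_j$.
\item[(ii)] All packets of $c$ have crossed $e$ by the end of step $t$ if $t\ge t'_c+E_j-1$.
\item[(iii)] A packet of $c$ crosses $e$ in step $t$ if $t_c+E_j\le t<t'_c-E_j$.
\end{enumerate}
They hold for $t=0$, when nothing is sent. Assume them for all steps before $t$. Fix a burst $(e,j)$, and write $T=T_j$ and $E=E_{j-1}$. Statements about arrivals below refer to steps before $t$, where the induction hypothesis applies.

\emph{Step 1: order of service.} All feeders of this burst belong to bursts of index at most $j+L$. By (\ref{eq:scale}), the packets of a cell of level at least $2$ therefore arrive in its arrival window extended by $\ell_j/10$ steps on each side. None arrives earlier, and all have arrived once the extended window has passed. Packets of level $1$ arrive inside their windows. Every slot from $j$ on has at least $\ell_j$ steps. By (T2), FIFO therefore serves the cells of the burst in their listed order, however ties are broken.

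The feeders of the leader have index at most $j-1$, because their exit windows do not start at $0$ in the template. So no packet of the burst arrives before step $T-E$. Consequently
\begin{equation}\label{eq:atmost}
\text{at most }\max(0,s-1-T+E)\text{ packets of the burst are sent before any step }s\le t+1 .
\end{equation}

Other bursts on $e$ do not interfere. Indeed, by (\ref{eq:scale}), all deadlines in (ii) for a burst of index $j$ fall in slot $j+L$ or earlier. The next burst on $e$ has index $j+2L$, and it receives no packet before slot $j+2L-1\ge j+L+1$. So a burst is gone before the next one begins to arrive. Once its deadlines have passed, there is nothing more to prove about it.

\emph{Step 2: the edge does not idle.} We claim that $e$ sends a packet of the burst in every step $s$ with $T+E<s\le t$, unless the whole burst has already been sent. Let $[T,T+A)$ be the arrival window of the leader. By (\ref{eq:scale}), $A\ge\ell_j\ge10E$.

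Suppose first that $j\ge L$ and $s\le T+A+E$. By (iii), each of the two feeders that were included in full delivers a packet in every step of $[T+E,T+A-E)$ that precedes $s$. If $s\le T+A-E$, a packet thus arrived in step $s-1$, and the queue is nonempty. If $s>T+A-E$, at least $2(A-2E)$ packets have arrived. By (\ref{eq:atmost}) fewer than $A+2E\le2(A-2E)$ have been sent, so the queue is again nonempty.

In the remaining cases, $j<L$ or $s>T+A+E$, the whole leader has arrived before step $s$. Let $c$ be the first cell that still has an unsent packet. If $c$ is the leader, the queue is nonempty. Otherwise all earlier cells have been sent. By (T1) and (\ref{eq:good}) they hold at least $t_c-T-\delta_j$ packets. Then (\ref{eq:atmost}) gives
\[
s-1\ge t_c-E-\delta_j\ge t_c-\ell_j/10 .
\]
By (T3), the arrival window of $c$ ends at least $\ell_j$ steps before $t_c$. So all packets of $c$ have arrived, and the claim follows.

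\emph{Step 3: conclusion.} Number the packets of the burst $1,2,\ldots$ in the order in which they are sent. By (\ref{eq:atmost}), packet $\nu$ is not sent before step $T+\nu-E$. By Step 2, it is sent by step $T+\nu+E$, provided that this step is at most $t$. By Step 1, (T1) and (\ref{eq:good}), the packets of $c$ are those with $\nu_0<\nu\le\nu_1$, where
\[
|\nu_0-(t_c-T)|\le\delta_j,\qquad|\nu_1-(t'_c-T)|\le\delta_j .
\]
Since $E_j=E+\delta_j+1$, statements (i) and (ii) follow. If $t_c+E_j\le t<t'_c-E_j$, then fewer than $\nu_1$ packets have been sent before step $t$, by (\ref{eq:atmost}). So Step 2 shows that some packet $\nu$ is sent in step $t$. It satisfies $|\nu-(t-T)|\le E$, and hence $\nu_0<\nu\le\nu_1$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:growth}
In every FIFO execution of a good realization, $Q(t)\ge\eta t/2$ for all large $t$.
\end{lemma}

\begin{proof}
Let $t$ lie in slot $\tau$, and put $j=\tau-h_{d-1}-1$. For large $t$ we have $j\ge0$. Consider the leader of any burst $(e,j)$. Its arrival window ends a full slot before slot $\tau$. By Lemma~\ref{lem:track} and (\ref{eq:scale}), all its packets have reached $e$ before slot $\tau$.

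Since $h_d\ge h_{d-1}+4$, slot $\tau+1$ lies in the exit window of the leader and is neither its first nor its last slot. By Lemma~\ref{lem:track}, a packet of the leader crosses $e$ in every step of slot $\tau+1$. All these packets are waiting at the end of step $t$, so $Q(t)\ge\ell_{\tau+1}$. Finally,
\[
t<T_{\tau+1}\le\frac{Y\Lambda(1+\eta)^{\tau+1}}\eta\le\frac{2\ell_{\tau+1}}\eta .\qedhere
\]
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
The plan is a $d$-hop input. It is $(r,b)$-bounded by Lemma~\ref{lem:rate}, since $r_1<r$. It is also a good realization, so Lemma~\ref{lem:growth} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
(a) Choose $r'\in(r,\lo)$ and $\theta>0$ with $r(\exp\theta-1)\le\theta r'$. The number $X$ of packets that are injected during an interval $I$ and use a given edge is Poisson with mean at most $r|I|$. The Chernoff bound gives
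\[
\mathbb P\{X>r'|I|+b\}\le\exp(-\theta b).
\]
Take $b_t=(4/\theta)\log t$. The input truncated after step $t$ fails to be $(r',b_t)$-bounded with probability at most $m(t+1)^2t^{-4}$. By the Borel--Cantelli lemma, this almost surely happens for only finitely many $t$. For all other large $t$, Theorem~\ref{thm:stable} gives $Q(t)\le C(d,r')\,b_t\,m^{3/2}$.

(b) We randomize the plan, making all choices independently. Consider a planned packet that is not a seed, and let the arrival window of its level $1$ cell have $A$ steps. In each of these steps we inject a Poisson number of copies of the packet, with mean $1/A$. For each seed we inject, at its planned step, a Poisson number of copies with mean $(r-r_1)/n_0$, where $n_0$ is the number of seeds.

The result is a $d$-hop Poisson input. A strand contributes a mean of at most $r_1/Y$ in each step of its arrival window. So the load is at most $r_1+(r-r_1)=r$, by Lemma~\ref{lem:rate}.

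With positive probability every seed is injected exactly once. Condition on this event. The input is then a realization. For each cell $c$ in a burst of index $j$, the count $\tilde\mu_c$ has mean $\mu_c$ and variance at most $\mu_c\le2L\ell_j$. Let $K$ be the number of cells in the template. There are $(d+1)P$ bursts of each index, and (\ref{eq:good}) holds if every cell deviates from its quota by at most $\delta_j/K$. By Chebyshev's inequality, the realization fails to be good with conditional probability at most
\[
2L(d+1)PK^3\sum_{j\ge0}\ell_j^{-1/3}.
\]
The constant in front does not depend on $\Lambda$, and the sum tends to $0$ as $\Lambda\to\infty$. Choose $\Lambda$ so that the bound is less than $1$, and apply Lemma~\ref{lem:growth}.
\end{proof}

\section{Conclusions and Further Work}\label{sec:concl}

For paths of at most $d$ edges, the reciprocal of the critical rate is now known to within an additive constant, for FIFO and for the class of greedy protocols. We do not know the exact values of $\rF$ and $\rG$ for a fixed $d\ge3$, or whether they differ. Our unstable network has size at least exponential in $d$, and it would be useful to know whether the constant $\pi/2$ can be approached by networks of polynomial size. Between the rates $1/(d-1)$ and $\lo$, the worst delay depends on the size of the network, and we have only the upper bound $O(\sqrt m)$ on its growth. Finally, the sharp threshold for greedy protocols when each path has its own fixed rate is not settled by our construction.

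\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:wirt}]
Put $v_k=\sin(k\pi/(2l+1))$. Then $v_0=0$ and $v_{l+1}=v_l$. For $1\le k\le l$ we have $v_k>0$ and
\[
2v_k-v_{k-1}-v_{k+1}=\kappa_l^2v_k .
\]
Write $x_k=v_k\xi_k$, with $\xi_0=0$. Expanding both sides shows that
\[
(x_k-x_{k-1})^2=(v_k-v_{k-1})(v_k\xi_k^2-v_{k-1}\xi_{k-1}^2)+v_kv_{k-1}(\xi_k-\xi_{k-1})^2 .
\]
The last term is nonnegative. Dropping it and summing by parts, we obtain
\[
\sum_{k=1}^l(x_k-x_{k-1})^2\ge\sum_{k=1}^lv_k\xi_k^2\,(2v_k-v_{k-1}-v_{k+1})=\kappa_l^2\sum_{k=1}^lx_k^2 .
\]
Since $\kappa_l\ge\kappa_d$, the lemma follows.
\end{proof}

\end{document}
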